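# Boundary solutions of the classical Yang–Baxter equation: the Gerstenhaber–Giaquinto conjecture and a classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** A skew solution of the classical Yang–Baxter equation is a *boundary solution* if it is a projective limit of solutions of the modified equation. Gerstenhaber and Giaquinto asked for a constructive classification of these. They conjectured that the solution carried by a Frobenius maximal parabolic subalgebra of $\mathfrak{sl}_n$ is a limit of conjugates of a generalized Cremmer–Gervais $r$-matrix. We prove this conjecture and extend it to all parabolic subalgebras of all simple Lie algebras. We then classify, in every simple Lie algebra, the boundary solutions whose carrier contains a regular semisimple element. Finally, we show that the unrestricted problem contains the classification of all solutions carried by commuting nilpotent matrices.

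## 1. Introduction

Let $\mathfrak g$ be a complex simple Lie algebra with adjoint group $G$, maximal torus $H$, Cartan subalgebra $\mathfrak h$, roots $\Phi$ and simple roots $\Pi$. Fix a nondegenerate invariant form $(\,,)$, taken to be the trace form for $\mathfrak{sl}_n$. We use it to identify $\mathfrak h$ with $\mathfrak h^*$, and $r=\sum a_i\otimes b_i\in\wedge^2\mathfrak g$ with the skew operator $x\mapsto\sum(b_i,x)a_i$. We write $a\wedge b=\frac12(a\otimes b-b\otimes a)$. Consider the equation

$$[rx,ry]-r\big([rx,y]+[x,ry]\big)=-\tfrac{c^2}{4}[x,y]\qquad(x,y\in\mathfrak g).\tag{1}$$

For $c\ne0$ this is the modified classical Yang–Baxter equation, and we may rescale so that $c=1$. Let $\mathcal M$ be the set of $r$ satisfying (1) with $c=1$. Belavin and Drinfeld [BD] described $\mathcal M$ explicitly. It is a finite union of families $\mathcal M_T$, indexed by nilpotent isometries $T:\Gamma_1\to\Gamma_2$ between subsets of $\Pi$.

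For $c=0$, (1) is the classical Yang–Baxter equation. Below, *solution* means a nonzero solution of (1) with $c=0$. Solutions correspond bijectively to pairs $(\mathfrak f,B)$, where $\mathfrak f$ is a nonzero subalgebra, called the *carrier*, and $B$ is a nondegenerate 2-cocycle on $\mathfrak f$ [BD, S]. The correspondence is $\mathfrak f=\operatorname{im}r$ and $B(rb,a)=(b,a)$. A *coboundary* is a cocycle $d\xi(a,a')=\xi([a,a'])$ with $\xi\in\mathfrak f^*$.

A solution $r$ *lies on the boundary of* $Z\subset\mathcal M$ if $[r]$ is in the closure of the image of $Z$ in $\mathbb P(\wedge^2\mathfrak g)$. It is a *boundary solution* if it lies on the boundary of $\mathcal M$. Gerstenhaber and Giaquinto [GG1] introduced this notion and posed two problems.

**Problem.** Classify the boundary solutions constructively.

**Conjecture.** Let $m<n$ be coprime, and let $\mathfrak p_{m,n}\subset\mathfrak{sl}_n$ be the block upper triangular subalgebra with blocks of sizes $m$ and $n-m$. The solution with carrier $\mathfrak p_{m,n}$ lies on the boundary of the orbit of the generalized Cremmer–Gervais $r$-matrix $r_{m,n}$.

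### Previous results

The conjecture was proved for $m=1$, $m=n-1$ and $(m,n)=(2,5)$ in [GG1]. Johnson proved it for $m=n-2$ [J1], and later for $n\equiv\pm1\pmod m$ and $(m,n)=(5,12)$ [J2].

The classification problem is restated in [Gi, J1, J2]. These papers and [GG1, GG2] give examples but no general criterion. Non-boundary solutions were shown to exist in classical Lie algebras of large rank by a dimension count [GG1, Prop. 4.3]. Several cases were left undecided even for $\mathfrak{sl}_3$ [GG2, §4].

### New results

**Theorem A.** *For all coprime $m<n$, every solution with carrier $\mathfrak p_{m,n}$ lies on the boundary of the $SL_n$-orbit of $r_{m,n}$.*

In §4 we define a *boundary datum* $D$. It consists of two parabolic subalgebras containing $\mathfrak h$, an isometry between their Levi root systems, at most $\operatorname{rk}\mathfrak g$ Puiseux series, and a 2-form on a subspace of $\mathfrak h$. Explicit formulas attach to $D$ a subalgebra $\mathfrak f_D$, a 2-cocycle $B_D$, and an isometry between subsets of $\Pi$, called the type of $D$.

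**Theorem B.** *Let $r$ be a solution with pair $(\mathfrak f,B)$, and suppose that $\mathfrak f$ contains a regular element of $\mathfrak h$. Then $r$ lies on the boundary of $\mathcal M_T$ if and only if there is a boundary datum $D$ of type $T$ such that $\mathfrak f=\mathfrak f_D$ and $B-B_D$ is a coboundary. The "if" part holds without the regularity hypothesis.*

Up to conjugacy, this covers all carriers containing a regular semisimple element. For carriers of maximal rank the answer takes a closed form.

**Theorem C.** *Let $r$ be a solution with pair $(\mathfrak f,B)$, where $\mathfrak f\supset\mathfrak h$. Then $r$ is a boundary solution if and only if there are parabolic subalgebras $\mathfrak m\oplus\mathfrak n_1$ and $\mathfrak m\oplus\mathfrak n_2$ with a common Levi subalgebra $\mathfrak m\supset\mathfrak h$, and an element $s\in H$, such that*

$$\mathfrak f=\mathfrak m^s\oplus(\mathfrak n_1\cap\mathfrak n_2)$$

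*and $B$ is cohomologous to the pullback of a 2-form on $\mathfrak m/[\mathfrak m,\mathfrak m]$. Here $\mathfrak m^s$ is the fixed subalgebra of $s$. Moreover:*

1. *Every solution whose carrier is an intersection of two parabolic subalgebras is a boundary solution. This includes all seaweed carriers.*
2. *In $\mathfrak{sl}_n$ there are no other boundary solutions with carrier of maximal rank.*
3. *A solution carried by the standard parabolic subalgebra with Levi simple roots $I\subset\Pi$ lies on the boundary of exactly one family $\mathcal M_T$, namely $T=w_Iw_0:-w_0I\to I$. Here $w_0$ and $w_I$ are the longest elements of the Weyl groups of $\Pi$ and $I$.*

We also exhibit a non-boundary solution in every simple Lie algebra of rank at least two (Corollary 5.1).

Boundary solutions were introduced because classifying all solutions requires classifying abelian subalgebras, which is regarded as intractable [BD, GG1]. The next theorem shows that the same obstacle persists on the boundary. This explains the need for some hypothesis in Theorem B.

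**Theorem D.** *Every solution in $\wedge^2\mathfrak{sl}_n$ whose carrier consists of commuting nilpotent matrices is a boundary solution in $\mathfrak{sl}_N\supset\mathfrak{sl}_n$ for all large $N$. Non-conjugate solutions remain non-conjugate in $\mathfrak{sl}_N$.*

Our method is to take limits of Lagrangian subalgebras rather than of $r$-matrices. This enlarges the symmetry group from $G$ to $G\times G$, and the extra symmetry allows us to add an arbitrary coboundary to the limit.

## 2. Lagrangian subalgebras and their limits

### 2.1. Known facts

Give $\mathfrak g\oplus\mathfrak g$ the form $\langle(x,y),(x',y')\rangle=(y,y')-(x,x')$. A *Lagrangian subalgebra* is an isotropic subalgebra of half the dimension. By (1), the map

$$\rho\longmapsto L_\rho=\{((\rho-\tfrac12)b,\ (\rho+\tfrac12)b):b\in\mathfrak g\}$$

is a bijection from $\mathcal M$ to the set of Lagrangian subalgebras transversal to the diagonal.

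**Karolinsky's theorem** ([K]; see [EL, §2.3]). *The Lagrangian subalgebras of $\mathfrak g\oplus\mathfrak g$ are exactly the following. Take parabolic subalgebras $\mathfrak p_1,\mathfrak p_2$ with nilradicals $\mathfrak n_i$, and write $\mathfrak p_i/\mathfrak n_i=\mathfrak s_i\oplus\mathfrak z_i$ with $\mathfrak s_i$ semisimple and $\mathfrak z_i$ central. Take an isometric isomorphism $\theta:\mathfrak s_1\to\mathfrak s_2$ and a Lagrangian subspace $V\subset\mathfrak z_1\oplus\mathfrak z_2$. Form the preimage of $\operatorname{graph}(\theta)\oplus V$ in $\mathfrak p_1\oplus\mathfrak p_2$.*

Write $\mathfrak p^\pm_\Gamma$ for the standard and opposite parabolic subalgebras with Levi simple roots $\Gamma$. After conjugation by $G\times G$, we have $\mathfrak p_1=\mathfrak p^-_{\Gamma_1}$ and $\mathfrak p_2=\mathfrak p^+_{\Gamma_2}$, and $\theta$ is induced by an isometry $T:\Gamma_1\to\Gamma_2$. This isometry is uniquely determined [EL, §§2.2–2.4], and we call it the *type*. The Belavin–Drinfeld family $\mathcal M_T$ is the constructible set of $\rho\in\mathcal M$ for which $L_\rho$ has type $T$.

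Next let $\mathfrak g[\epsilon]=\mathfrak g\oplus\epsilon\mathfrak g$, with $\epsilon^2=0$ and form $\langle a+\epsilon b,a'+\epsilon b'\rangle=(a,b')+(b,a')$. Its Lagrangian subalgebras are the subspaces

$$\mathfrak l(\mathfrak f,B)=\{a+\epsilon b:\ a\in\mathfrak f,\ (b,\cdot)|_{\mathfrak f}=B(a,\cdot)\},$$

where $\mathfrak f$ is a subalgebra and $B$ is a 2-cocycle on $\mathfrak f$, possibly degenerate [S, KS]. If $(\mathfrak f,B)$ is the pair of a solution $r$, this subalgebra is $\mathfrak l_r=\{rb+\epsilon b:b\in\mathfrak g\}$.

### 2.2. Limits

Let $K=\bigcup_N\mathbb C((t^{1/N}))$ be the field of Puiseux series, with valuation ring $\mathcal O$ and residue map $x\mapsto\bar x$. As an abstract field $K$ is isomorphic to $\mathbb C$, so §2.1 holds over $K$. Put

$$\Lambda=\{(x,y)\in\mathfrak g_{\mathcal O}\oplus\mathfrak g_{\mathcal O}:y-x\in t\mathfrak g_{\mathcal O}\},\qquad \pi(x,y)=\bar x+\epsilon\,\overline{(y-x)/t}.$$

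Then $\Lambda$ is a Lie algebra, free over $\mathcal O$. The map $\pi$ identifies its reduction modulo the maximal ideal with $\mathfrak g[\epsilon]$, and $t^{-1}\langle\,,\rangle$ reduces to the form on $\mathfrak g[\epsilon]$.

For a $K$-subspace $L\subset\mathfrak g_K\oplus\mathfrak g_K$, define

$$\lim L=\pi(L\cap\Lambda).$$

Since $\mathcal O$ is a valuation ring, $L\cap\Lambda$ is a free direct summand of $\Lambda$. Hence $\dim_{\mathbb C}\lim L=\dim_KL$, and the limit of a Lagrangian subalgebra is a Lagrangian subalgebra.

**Lemma 2.1.** *Let $r$ be a solution.*

*(a) A Lagrangian subalgebra $L$ over $K$ has $\lim L=\mathfrak l_r$ if and only if $L=L_\rho$ for some $\rho\in\mathcal M(K)$ such that $t\rho$ is integral with residue $r$.*

*(b) For constructible $Z\subset\mathcal M$, $r$ lies on the boundary of $Z$ if and only if such a $\rho$ exists in $Z(K)$.*

*Proof.* (a) Suppose $\lim L=\mathfrak l_r$. The map $L\cap\Lambda\to\mathfrak g_{\mathcal O}$, $(x,y)\mapsto(y-x)/t$, is bijective modulo the maximal ideal, hence bijective. So $L$ is transversal to the diagonal, say $L=L_\rho$. For each $b\in\mathfrak g$, the vector $(t(\rho-\frac12)b,\ t(\rho+\frac12)b)$ then lies in $\Lambda$, and its image under $\pi$ is $\overline{t\rho}\,b+\epsilon b$. Thus $\overline{t\rho}=r$. The same vectors prove the converse.

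(b) If $\rho$ exists, every homogeneous polynomial vanishing on $Z$ vanishes at $t\rho$, hence at $r$. Conversely, suppose $r$ lies on the boundary of $Z$. Curve selection gives $\rho\in Z(\mathbb C((s)))$ with $\rho=s^{-N}(\lambda r+O(s))$ and $\lambda\ne0$. We have $N>0$, since otherwise $\rho(0)\in\mathbb Cr$ would satisfy (1) for both $c=0$ and $c=1$. Put $t=s^N/\lambda$. ∎

**Lemma 2.2.** *Let $\lim L=\mathfrak l(\mathfrak f,B)$, and let $g=(g_1,g_2)\in G(\mathcal O)^2$ satisfy $\bar g_1=1$ and $g_1\equiv g_2\pmod t$. Then $\lim gL=\mathfrak l(\mathfrak f,B+d\xi)$ for some $\xi\in\mathfrak f^*$. Every $\xi$ arises from some such $g$.*

*Proof.* Write $g_2g_1^{-1}=1+tA$. Then $\bar A$ is a derivation of $\mathfrak g$, say $\bar A=\operatorname{ad}X$. The identity

$$g_2y-g_1x=g_1(y-x)+tAg_1y$$

shows that $g$ preserves $\Lambda$ and induces $a+\epsilon b\mapsto a+\epsilon(b+[X,a])$ on $\mathfrak g[\epsilon]$. This adds $([X,a],a')=(X,[a,a'])$ to $B(a,a')$. Any $X\in\mathfrak g$ arises from $g=(1,e^{t\operatorname{ad}X})$. ∎

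**Lemma 2.3.** *Let $\rho,\rho'\in\mathcal M(K)$. If $L_\rho$ and $L_{\rho'}$ are conjugate under $G(K)\times G(K)$, then $\rho$ and $\rho'$ are conjugate under $G(K)$.*

*Proof.* The Lie algebra of the stabilizer of $L_\rho$ in $G\times G$ contains $L_\rho$, which is complementary to the diagonal. So the orbit of $L_\rho$ under the diagonal subgroup is open in its $G\times G$-orbit. The same holds for $L_{\rho'}$. The $G\times G$-orbit is irreducible, so these two open orbits coincide. ∎

## 3. Proof of Theorem A

Write $\mathfrak p=\mathfrak p_{m,n}$. Its nilradical $\mathfrak n=\mathfrak p^\perp$ is spanned by the $e_{ij}$ with $i\le m<j$. Let $C\in G$ be the cyclic shift $e_{ij}\mapsto e_{i+m,j+m}$, with indices modulo $n$. We use matrix units as root vectors.

The Cremmer–Gervais isometry $\zeta$ is defined on the positive roots that do not involve the simple root $\alpha_{n-m}$, by $e_{\zeta\alpha}=Ce_\alpha$. Its image is the set of positive Levi roots of $\mathfrak p$. Write $\alpha\prec\beta$ if $\beta=\zeta^k\alpha$ for some $k\ge1$. Then [GG1, J1]

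$$r_{m,n}=\sum_{\alpha>0}e_\alpha\wedge e_{-\alpha}+2\sum_{\alpha\prec\beta}e_\alpha\wedge e_{-\beta}+\sum_{j<\ell}\Big(\frac{2k_{j\ell}}n-1\Big)e_{jj}\wedge e_{\ell\ell},$$

where $0<k_{j\ell}<n$ and $j-\ell\equiv k_{j\ell}\,m\pmod n$.

**Lemma 3.1.** *We have $(C,1)L_{r_{m,n}}=\mathfrak k$, where $\mathfrak k=\{(x,y)\in\mathfrak p\oplus\mathfrak p:y-x\in\mathfrak n\}$.*

*Proof.* Put $r_\pm=r_{m,n}\pm\frac12$. Both sides have dimension $\dim\mathfrak g$, so it suffices to check that $(Cr_-b,\ r_+b)\in\mathfrak k$ for $b$ in a basis.

The positive roots split into maximal strings $\beta_0,\dots,\beta_k$ with $\beta_{i+1}=\zeta\beta_i$. In such a string, $\pm\beta_1,\dots,\pm\beta_k$ are Levi roots of $\mathfrak p$, and $e_{\beta_0}\in\mathfrak n$. Also $e_{-\beta_k}=e_{pq}$ with $q\le n-m<p$, so $Ce_{-\beta_k}\in\mathfrak n$. For $b=e_{\beta_i}$,

$$Cr_-b=e_{\beta_1}+\dots+e_{\beta_i},\qquad r_+b=e_{\beta_0}+\dots+e_{\beta_i}.$$

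For $b=-e_{-\beta_i}$,

$$Cr_-b=e_{-\beta_{i+1}}+\dots+e_{-\beta_k}+Ce_{-\beta_k},\qquad r_+b=e_{-\beta_{i+1}}+\dots+e_{-\beta_k}.$$

Both pairs lie in $\mathfrak k$. On diagonal matrices,

$$r_-=\sum_{j=0}^{n-1}\Big(\frac jn-\frac12\Big)C^j,\qquad r_+=\sum_{j=1}^{n}\Big(\frac jn-\frac12\Big)C^j.$$

Hence $r_+-Cr_-=\frac1n\sum_{j=1}^nC^j$ there. This vanishes on traceless diagonal matrices because $m$ and $n$ are coprime. ∎

*Proof of Theorem A.* Let $r$ be a solution with pair $(\mathfrak p,B)$. We have $H^2(\mathfrak p)=0$ (see [GG1], or (4) below). So $B(a,a')=(X,[a,a'])$ for some $X\in\mathfrak g$.

The vectors $(x,x)$ for $x\in\mathfrak p$ and $(0,ty)$ for $y\in\mathfrak n$ show that $\lim\mathfrak k_K=\mathfrak p+\epsilon\mathfrak n=\mathfrak l(\mathfrak p,0)$. By the proof of Lemma 2.2, the Lagrangian subalgebra

$$L=(1,e^{t\operatorname{ad}X})\,\mathfrak k_K=(C,e^{t\operatorname{ad}X})\,(L_{r_{m,n}})_K$$

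has limit $\mathfrak l(\mathfrak p,B)=\mathfrak l_r$. By Lemma 2.1(a), $L=L_\rho$ with $\overline{t\rho}=r$. By Lemma 2.3, $\rho$ is conjugate to $r_{m,n}$ under $G(K)$. Lemma 2.1(b), applied to the orbit of $r_{m,n}$, completes the proof. ∎

The degeneration is explicit: $\rho$ is the operator sending $e^{t\operatorname{ad}X}y-x$ to $\frac12(e^{t\operatorname{ad}X}y+x)$ for $(x,y)\in\mathfrak k$.

## 4. The classification

### 4.1. Boundary data

A **boundary datum** $D$ consists of the following.

- Two parabolic subalgebras $\mathfrak p_i=\mathfrak m_i\oplus\mathfrak n_i$, not necessarily proper, with Levi subalgebras $\mathfrak m_i\supset\mathfrak h$. Let $\Phi_i$ and $N_i$ be the sets of roots of $\mathfrak m_i$ and $\mathfrak n_i$. Put $\mathfrak s_i=[\mathfrak m_i,\mathfrak m_i]$ and $\mathfrak h_i=\mathfrak h\cap\mathfrak s_i$.
- An isometry $\tau:\mathfrak h_1\to\mathfrak h_2$ with $\tau\Phi_1=\Phi_2$.
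- An isomorphism $\theta:\mathfrak s_{1,K}\to\mathfrak s_{2,K}$ extending $\tau$. It is given by $\theta e_\gamma=c_\gamma e_{\tau\gamma}$ for $\gamma$ in a base of $\Phi_1$, with arbitrary $c_\gamma\in K^\times$. It is automatically isometric.
- A subspace $\mathfrak a\subset\mathfrak h$ and a form $\omega\in\wedge^2\mathfrak a^*$ such that

$$\ker(\tau-1)\subset\ker\omega\subset\mathfrak a\subset\operatorname{im}(\tau-1)^\perp.\tag{2}$$

Choose Weyl group elements $w_1,w_2$ with $\mathfrak p_1=w_1\mathfrak p^-_{\Gamma_1}$, $\mathfrak p_2=w_2\mathfrak p^+_{\Gamma_2}$ and $\tau w_1\Gamma_1=w_2\Gamma_2$. The *type* of $D$ is $w_2^{-1}\tau w_1:\Gamma_1\to\Gamma_2$, in agreement with §2.1.

Form a directed graph on $\Phi\cup\{*\}$ with arrows

$$\alpha\to\tau\alpha\ \ (\alpha\in\Phi_1),\qquad \alpha\to *\ \ (\alpha\in N_1),\qquad *\to\alpha\ \ (\alpha\in N_2).$$

Each root has at most one outgoing and at most one incoming arrow. A *path* is a sequence $\sigma:\beta_0\to\dots\to\beta_k$ of $k\ge1$ distinct arrows whose interior vertices $\beta_1,\dots,\beta_{k-1}$ are roots. It is *closed* if $\beta_0=\beta_k$ is a root. There are finitely many paths.

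Given a path, put $E_i=0$ if $\beta_i=*$. Otherwise choose $E_i\in K^\times e_{\beta_i}$, in such a way that $E_{i+1}=\theta E_i$ whenever $\beta_i$ and $\beta_{i+1}$ are both roots. This determines the $E_i$ up to a common scalar. Scale them so that the smallest valuation among $E_0,\dots,E_k,(E_k-E_0)/t$ is zero, and put

$$a_\sigma=\overline{E_1+\dots+E_k},\qquad b_\sigma=\overline{(E_k-E_0)/t}.$$

Define

$$\mathfrak f_D=\mathfrak a+\sum_\sigma\mathbb Ca_\sigma,\qquad B_D|_{\mathfrak a\times\mathfrak a}=\omega,\qquad B_D(a_\sigma,\cdot)=(b_\sigma,\cdot).\tag{3}$$

We prove below that $\mathfrak f_D$ is a subalgebra and that these formulas define a 2-cocycle on it.

Only finitely many terms of the $c_\gamma$ matter. For a path that is not closed, $(a_\sigma,b_\sigma)$ depends, up to a scalar, only on their leading terms. For a closed path with $E_k=\mu E_0$, it also depends on the leading term of $\mu-1$.

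A datum with $\mathfrak f_D\neq0$ produces solutions exactly when the Pfaffian of $B_D+d\xi$ is a nonzero polynomial in $\xi$. Different data can produce the same solution.

**Example.** In $\mathfrak{sl}_4$ take $\mathfrak p_1=\mathfrak p^-_{\{\alpha_1\}}$, $\mathfrak p_2=\mathfrak p^+_{\{\alpha_3\}}$ and $\theta e_{12}=te_{34}$. Take $\mathfrak a=\ker(\alpha_1-\alpha_3)$ and $\omega\ne0$. Only two paths have $a_\sigma\ne0$:

- $*\to\alpha_1\to\alpha_3$ gives $(a_\sigma,b_\sigma)=(e_{12},e_{34})$;
- $-\alpha_1\to-\alpha_3\to *$ gives $(a_\sigma,b_\sigma)=(e_{43},-e_{21})$.

The resulting boundary solution is $h\wedge h'+2e_{12}\wedge e_{43}$, where $h,h'$ is a basis of $\mathfrak a$.

### 4.2. Computing the limits

Fix $(\mathfrak p_1,\mathfrak p_2,\tau,\theta)$. To the three kinds of arrow attach the lines $K(e_\alpha,\theta e_\alpha)$, $K(e_\alpha,0)$ and $K(0,e_\alpha)$. Let $L'$ be the direct sum of all these lines, and let $U=\{(h,\tau h):h\in\mathfrak h_{1,K}\}$.

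The subalgebras in Karolinsky's theorem with the given $\mathfrak p_1,\mathfrak p_2,\theta$ are exactly the sums $L^0\oplus L'$, where $L^0$ is a Lagrangian subspace of $\mathfrak h_K\oplus\mathfrak h_K$ containing $U$. The lattice $\Lambda$ splits into its Cartan and root parts, so

$$\lim(L^0\oplus L')=\lim L^0\oplus\lim L'.$$

**Lemma 4.1.** *The possible values of $\lim L^0$ are exactly the subspaces*

$$\{a+\epsilon b\in\mathfrak h[\epsilon]:a\in\mathfrak a,\ (b,\cdot)|_{\mathfrak a}=\omega(a,\cdot)\}$$

*with $(\mathfrak a,\omega)$ satisfying (2).*

*Proof.* Every Lagrangian subspace of $\mathfrak h[\epsilon]$ has the displayed form for a unique pair $(\mathfrak a,\omega)$. We have

$$\lim U=\ker(\tau-1)+\epsilon\operatorname{im}(\tau-1),$$

since the right side is contained in the left and has the same dimension. So (2) says exactly that the displayed subspace contains $\lim U$.

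It remains to lift every Lagrangian subspace containing $\lim U$. Take orthogonal complements inside $\mathfrak h_K\oplus\mathfrak h_K$. The free $\mathcal O$-module $(U^\perp\cap\Lambda)/(U\cap\Lambda)$ carries the form $t^{-1}\langle\,,\rangle$, and its reduction is the nondegenerate space $(\lim U)^\perp/\lim U$. Units of $\mathcal O$ are squares, so this module has an orthonormal basis. In that basis, every Lagrangian subspace of the reduction lifts with constant coefficients. ∎

**Lemma 4.2.** *The space $\lim L'$ is spanned by the vectors $a_\sigma+\epsilon b_\sigma$.*

*Proof.* The argument is a version of the usual decomposition of a flow into paths and cycles. For a path $\sigma$, put $w_\sigma=\sum_{i=1}^k(E_{i-1},E_i)\in L'$. The difference of its two components is $E_k-E_0$. By our normalization, $w_\sigma$ generates $Kw_\sigma\cap\Lambda$, and $\pi(w_\sigma)=a_\sigma+\epsilon b_\sigma$. It suffices to show that the $w_\sigma$ generate $L'\cap\Lambda$ over $\mathcal O$.

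Write $w=(x,y)\in L'$ as a sum $\sum w_j$ over the arrows. Call the $e_\alpha$-coefficient of $(y-x)/t$ the *defect* of $w$ at the root $\alpha$. Each root has at most one incoming and one outgoing arrow. Hence $w\in\Lambda$ if and only if all the $w_j$ and all the defects are integral. Thus $L'\cap\Lambda$ is defined by conditions $\phi(w)\in\mathcal O$, for a finite set of linear functionals $\phi$: one for each arrow and one for each root.

Let $0\ne w\in L'\cap\Lambda$. Choose a path $\sigma$ that is maximal subject to two conditions: $w_j\ne0$ for each of its arrows, and $w$ has zero defect at its interior vertices. Then $w'=\sum_{j\in\sigma}w_j$ is a nonzero multiple of $w_\sigma$.

We claim that $\phi(w)=0$ implies $\phi(w')=0$. This is clear for the arrow functionals. The defect of $w'$ can be nonzero only at an endpoint of $\sigma$. If an endpoint is a root where $w$ has zero defect, then $w$ is nonzero on both the incoming and the outgoing arrow there. By maximality, both belong to $\sigma$. So $w'$ also has zero defect there, and the claim follows.

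Among the $\phi$ with $\phi(w')\ne0$, choose one for which $\lambda=\phi(w)/\phi(w')$ has the largest valuation. Then $\lambda w'\in\Lambda$, so $\lambda w'\in\mathcal Ow_\sigma$. Strictly more of the functionals vanish on $w-\lambda w'$ than on $w$. Induction completes the proof. ∎

By these lemmas, every datum $D$ gives a Lagrangian subalgebra $L^0\oplus L'$, of the same type as $D$, whose limit $\mathfrak l(\mathfrak f,B)$ satisfies the formulas (3). In particular, $\mathfrak f_D$ is a subalgebra and $B_D$ is a well-defined 2-cocycle. Conversely, every $L^0\oplus L'$ has limit $\mathfrak l(\mathfrak f_D,B_D)$ for some datum $D$ of the same type.

### 4.3. Proof of Theorem B

Suppose $\mathfrak f=\mathfrak f_D$ and $B=B_D+d\xi$, with $D$ of type $T$. By §4.2 and Lemma 2.2, some Lagrangian subalgebra of type $T$ has limit $\mathfrak l_r$. By Lemma 2.1, $r$ lies on the boundary of $\mathcal M_T$.

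Conversely, suppose $r$ lies on the boundary of $\mathcal M_T$, and let $h\in\mathfrak f\cap\mathfrak h$ be regular. By Lemma 2.1 there is a Lagrangian subalgebra $L$ of type $T$ with $\lim L=\mathfrak l(\mathfrak f,B)$. Since $h\in\mathfrak f$, there is $(x_1,x_2)\in L\cap\Lambda$ with $\bar x_1=\bar x_2=h$.

The map $\mathfrak h^\perp\times\mathfrak h\to\mathfrak g$, $(u,z)\mapsto e^{\operatorname{ad}u}z$, has invertible differential at $(0,h)$ because $h$ is regular. So it has an inverse $x\mapsto(u(x),z(x))$ given by power series in $x-h$. Put

$$g_i=e^{-\operatorname{ad}u(x_i)}\in G(\mathcal O),\qquad z_i=g_ix_i\in\mathfrak h_{\mathcal O}.$$

Then $\bar g_i=1$. Also $g_1\equiv g_2\pmod t$, because $x_1\equiv x_2\pmod t$. By Lemma 2.2, replacing $L$ by $(g_1,g_2)L$ changes $B$ only by a coboundary, and it does not change the type. We may therefore assume that $L$ contains $(z_1,z_2)$. Both $z_i$ are regular, since $\bar z_i=h$.

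Apply Karolinsky's theorem to $L$, obtaining $\mathfrak p_1,\mathfrak p_2,\theta$. A parabolic subalgebra containing a regular semisimple element contains its centralizer. Hence $\mathfrak p_i\supset\mathfrak h_K$, and $\mathfrak p_i$ is defined over $\mathbb C$. Identify $\mathfrak p_i/\mathfrak n_i$ with the Levi subalgebra containing $\mathfrak h_K$.

The isomorphism $\theta$ sends the $\mathfrak s_1$-component of $z_1$ to the $\mathfrak s_2$-component of $z_2$. It therefore matches their centralizers $\mathfrak h_{1,K}$ and $\mathfrak h_{2,K}$. Its restriction to these is an isometry $\tau$ with $\tau\Phi_1=\Phi_2$.

Thus $L$ has the form $L^0\oplus L'$ of §4.2. Its limit is therefore $\mathfrak l(\mathfrak f_D,B_D)$ for a datum $D$ of type $T$. ∎

## 5. Consequences

### Proof of Theorem C

We have $\mathfrak f_D\cap\mathfrak h=\mathfrak a$. By Theorem B, we must compute $(\mathfrak f_D,B_D)$ for the data with $\mathfrak a=\mathfrak h$.

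For such a datum, (2) forces $\tau=1$, so $\mathfrak m_1=\mathfrak m_2=:\mathfrak m$. The form $\omega$ is an arbitrary 2-form on $\mathfrak h/\mathfrak h_1=\mathfrak m/[\mathfrak m,\mathfrak m]$. Also $\theta e_\alpha=\chi(\alpha)e_\alpha$ for an arbitrary homomorphism $\chi:\mathbb Z\Phi_1\to K^\times$.

Let $Q=\chi^{-1}(1+t\mathcal O)$. The function $\alpha\mapsto\overline{(\chi(\alpha)-1)/t}$ is additive on $Q$, so it equals $\alpha\mapsto\alpha(X)$ for some $X\in\mathfrak h$. The paths with $a_\sigma\ne0$ are:

- the paths $*\to\alpha\to *$ for $\alpha\in N_1\cap N_2$, with $(a_\sigma,b_\sigma)=(e_\alpha,0)$;
- the loops $\alpha\to\alpha$ for $\alpha\in\Phi_1\cap Q$, with $(a_\sigma,b_\sigma)=(e_\alpha,\alpha(X)e_\alpha)$.

Consequently

$$\mathfrak f_D=\mathfrak h\oplus\bigoplus_{\alpha\in\Phi_1\cap Q}\mathfrak g_\alpha\oplus(\mathfrak n_1\cap\mathfrak n_2),\qquad B_D=\omega+(X,[\cdot,\cdot]).$$

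The finitely generated group $\mathbb Z\Phi_1/Q$ embeds in $K^\times/(1+t\mathcal O)$. Taking the valuation, the leading coefficient and a logarithm identifies the latter group with the product of $\mathbb Q$, $\mathbb C^\times$ and a complex vector space. So $\mathbb Z\Phi_1/Q$ has cyclic torsion, and therefore embeds in $\mathbb C^\times$. Extend the resulting character of $\mathbb Z\Phi_1$ to the root lattice. This gives $s\in H$ with $\Phi_1\cap Q=\{\alpha\in\Phi_1:\alpha(s)=1\}$. Conversely, every $s$ arises, by taking $\chi(\alpha)=\alpha(s)$. This proves the criterion.

*(1)* Two parabolic subalgebras always share a Cartan subalgebra, which we may take to be $\mathfrak h$. Their roots are then given by $\alpha(\lambda)\ge0$ and $\alpha(\mu)\ge0$ for some real $\lambda,\mu\in\mathfrak h$. Let $\mathfrak f$ be their intersection. For small $\delta>0$, the parabolic subalgebras defined by $\lambda+\delta\mu$ and $\mu+\delta\lambda$ have a common Levi subalgebra $\mathfrak m$ and the same intersection. Hence $\mathfrak f=\mathfrak m\oplus(\mathfrak n_1\cap\mathfrak n_2)$.

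The element $\lambda+\mu\in\mathfrak f$ centralizes $\mathfrak m$ and has positive eigenvalues on $\mathfrak n_1\cap\mathfrak n_2$. It acts semisimply on cochains and trivially on cohomology. So the cohomology is computed by the weight zero subcomplex $\wedge^\bullet\mathfrak m^*$, and

$$H^2(\mathfrak f)=H^2(\mathfrak m)=\wedge^2(\mathfrak m/[\mathfrak m,\mathfrak m])^*.\tag{4}$$

The criterion now applies with $s=1$.

*(2)* In $\mathfrak{sl}_n$, $\mathfrak m^s$ is a Levi subalgebra of $\mathfrak m$. Write it as $\mathfrak q^+\cap\mathfrak q^-$ for opposite parabolic subalgebras of $\mathfrak m$. Then $\mathfrak f=(\mathfrak q^+\oplus\mathfrak n_1)\cap(\mathfrak q^-\oplus\mathfrak n_2)$.

*(3)* By (1), $r$ is a boundary solution. Let $D$ be any datum with $\mathfrak f_D=\mathfrak p_I^+$. The nilradical $\mathfrak n$ of $\mathfrak p_I^+$ equals $\mathfrak n_1\cap\mathfrak n_2$. Since $\mathfrak p_I^+\subset\mathfrak p_i$, we also have $\mathfrak n_i\subset\mathfrak n$. Hence $\mathfrak p_1=\mathfrak p_2=\mathfrak p_I^+$, and $\tau=1$. The element $w_Iw_0$ maps $\mathfrak p^-_{-w_0I}$ to $\mathfrak p_I^+$ and $-w_0I$ to $I$. So $D$ has the stated type, and Theorem B gives the claim. ∎

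### A non-boundary solution in every rank at least two

**Corollary 5.1.** *Let $\operatorname{rk}\mathfrak g\ge2$ and let $(e,h,f)$ be a principal $\mathfrak{sl}_2$-triple. Then the solution $h\wedge e$ is not a boundary solution.*

For $\mathfrak{sl}_3$ this decides a case left open in [GG2, §4(iv)(b)].

*Proof.* Take $e=\sum_{\alpha\in\Pi}e_\alpha$, and $h\in\mathfrak h$ with $\alpha(h)=2$ for $\alpha\in\Pi$. Suppose $h\wedge e$ is a boundary solution. By Theorem B, $\mathbb Ch+\mathbb Ce=\mathfrak f_D$ for some $D$. Then $\mathfrak a=\mathbb Ch$, so $\tau$ preserves the heights of roots by (2).

Some path $\sigma$ has $a_\sigma\in\mathbb C^\times e$. Its root vertices are therefore exactly the simple roots. Each of them occurs among $\beta_1,\dots,\beta_k$, with $\bar E_i\ne0$.

Suppose $\sigma$ is closed. Then $E_k=\mu E_0$ with $\mu\in1+t\mathcal O$. Let $E_i^*\in Ke_{-\beta_i}$ be dual to $E_i$. These vectors have valuation zero, and they satisfy $E^*_{i+1}=\theta E_i^*$ and $E_k^*=\mu^{-1}E_0^*$. So the path through the $-\beta_i$ gives a nonzero element of $\mathfrak f_D$ of height $-1$, a contradiction.

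Suppose $\sigma$ is not closed. Then $\bar E_k=0$, so $\beta_k=*$. Also $\beta_0=*$, since a root $\beta_0$ would not occur among $\beta_1,\dots,\beta_k$. Thus every simple root has an incoming and an outgoing arrow, and $N_1,N_2$ are nonempty. So $\mathfrak p_1$ and $\mathfrak p_2$ are proper standard parabolic subalgebras. The highest root then lies in $N_1\cap N_2$, and its root space lies in $\mathfrak f_D$. This is a contradiction, since the rank is at least two. ∎

## 6. Proof of Theorem D

The family of the empty Belavin–Drinfeld triple contains $\sum_{\alpha>0}e_\alpha\wedge e_{-\alpha}+\wedge^2\mathfrak h$. So every nonzero element of $\wedge^2\mathfrak h$ is a boundary solution. The boundary solutions, together with $0$, form a closed $G$-stable set.

Write $r=\sum r^{ij}a_i\otimes a_j$, where $a_1,\dots,a_d$ is a basis of the carrier. Let $\mathcal C\subset\mathfrak{sl}_N^d$ be the closure of the set of simultaneously diagonalizable $d$-tuples. By the previous paragraph, it suffices to show that $(0\oplus a_1,\dots,0\oplus a_d)\in\mathcal C$.

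The $a_i$ make $V=\mathbb C^n$ a module over $S=\mathbb C[x_1,\dots,x_d]/(x_1^n,\dots,x_d^n)$. For $N\ge n^{d+1}$, the module $V$ is a quotient of

$$F=S^n\oplus\mathbb C^{N-n^{d+1}},$$

where the $x_i$ act by zero on the second summand. The tuple $(x_1,\dots,x_d)$ acting on $F$ lies in $\mathcal C$, as one sees by deforming the relations $x_i^n=0$ to $x_i^n=s$.

Choose a basis of the kernel of $F\to V$ adapted to a composition series, and follow it by lifts of the standard basis of $V$. In this basis $x_i$ is block upper triangular. Its first diagonal block is strictly upper triangular, and its second is $a_i$. Conjugating by $\operatorname{diag}(s^{N-n},\dots,s,1,\dots,1)$ and letting $s\to0$ gives $0\oplus a_i$. This proves the first statement.

Now suppose an element of $GL_N$ carries $r$ to another solution $r'\in\wedge^2\mathfrak{sl}_n$. It induces an isomorphism $\varphi$ of the carriers with $(\varphi\otimes\varphi)r=r'$. It also induces an isomorphism of modules $V\oplus\mathbb C^{N-n}\cong\varphi^*V\oplus\mathbb C^{N-n}$ over the carrier of $r$. By the Krull–Schmidt theorem, $V\cong\varphi^*V$. So $\varphi$ is conjugation by an element of $GL_n$, and $r$ and $r'$ are conjugate in $\mathfrak{sl}_n$. ∎
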